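\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\allowdisplaybreaks

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cS}{\mathcal{S}}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Girth of the Lazebnik--Ustimenko graphs]{The asymptotic girth of the Lazebnik--Ustimenko graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


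\begin{abstract} We show that, for every fixed prime power $q\geq 3$, the Lazebnik--Ustimenko graph $D(k,q)$ has girth $k+O(\sqrt{k})$. This proves an asymptotic form of the girth conjecture of F\"uredi, Lazebnik, Seress, Ustimenko and Woldar \cite{FLSUW95}. Our short cycles are Frobenius powers of matrices attached to continued fractions in which all partial quotients are monomials of degree one and the denominator is also a monomial. We construct such continued fractions, over any field with at least three elements, for a set of lengths with bounded gaps.
\end{abstract}
\maketitle

\section{Introduction}
Let $q$ be a power of a prime $p$ and let $k\geq 2$. Take two copies of $\FF_q^k$, and call their elements \textit{points} and \textit{lines} respectively. \textit{The Lazebnik--Ustimenko graph} $D(k,q)$ is the bipartite graph in which a point $\xx=(x_1,\dots,x_k)$ is adjacent to a line $\yy=(y_1,\dots,y_k)$ if, for each $2\leq j\leq k$,
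\begin{equation}\label{E:adj}
x_j+y_j=\begin{cases}
x_1y_{j-1} & \text{ if } j=2,3,\\
x_{j-2}y_1 & \text{ if } j\geq 4 \text{ and } j\equiv 0,1 \pmod 4,\\
x_1y_{j-2} & \text{ if } j\geq 4 \text{ and } j\equiv 2,3 \pmod 4.
\end{cases}
\end{equation}
It is a $q$-regular graph on $2q^k$ vertices. We denote by $g(k,q)$ its \textit{girth}, that is, the length of its shortest cycle.

These graphs were introduced by Lazebnik and Ustimenko \cite{LU95}, who proved that
\begin{equation}\label{E:lower}
g(k,q)\geq k+4
\end{equation}
(see also \cite{Tar22} for a short proof in the coordinates above). Since the girth is even, this gives $g(k,q)\geq k+5$ for odd $k$. Lazebnik, Ustimenko and Woldar \cite{LUW95} then used the connected components of $D(k,q)$ to obtain their lower bound for the maximal number of edges in a graph without short cycles. In 1995, F\"uredi, Lazebnik, Seress, Ustimenko and Woldar \cite{FLSUW95} conjectured that
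\[
g(k,q)=k+5 \ \ \text{ for all odd $k$ and all } q\geq 4.
\]
The formula fails for $q=3$, and the determination of $g(k,3)$ is posed as a separate problem in the survey of Lazebnik and Wang \cite[Conj. 6, Prob. 8]{LW25}.

The conjecture was proved in \cite{FLSUW95} when $(k+5)/2$ divides $q-1$. Cheng, Chen and Tang \cite{CCT14,CCT16} extended this to the case where $(k+5)/2$ divides $p^s(q-1)$ for some $s$. Further families of values of $k$ were treated by Xu, Cheng and Tang \cite{XCT22} and by Zhang, Cheng, Tang and Xu \cite{ZCTX26}, and a proof in characteristic two has recently appeared in \cite{Char2}. For a fixed odd $q$, these families are exponentially sparse. The only upper bound we know of in the literature that covers all large $k$ is that of \cite[\S5]{XCT22}. It has the form $g(k,q)\leq T k+O_q(1)$, where $T\in(1,2]$ depends on the divisors of $q-1$. In particular, it leaves open whether $g(k,q)/k$ tends to $1$.

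In this paper we settle this question for every $q\geq 3$. To state the result, let $F$ be a field and $u$ an indeterminate. For $a_1,\dots,a_e\in F^{\times}$, the continued fraction
\[
[0;a_1u,\dots,a_eu]:=\cfrac{1}{a_1u+\cfrac{1}{\ddots+\cfrac{1}{a_eu}}}
\]
is a rational function whose reduced denominator has degree $e$. Our main result, whose two parts are proved as Theorem \ref{T:gaps} and Theorem \ref{T:girth}, is the following.

\begin{theorem}\label{T:main} There is an absolute constant $\cc$ with the following properties.
\begin{itemize}
\item[(i)] Let $F$ be a field with at least three elements. For every $N\geq 1$, there exist an odd integer $e$ with $N\leq e\leq N+\cc$ and $a_1,\dots,a_e\in F^{\times}$ such that $[0;a_1u,\dots,a_eu]$ has denominator $u^e$.
\item[(ii)] For every $q\geq 3$ and every $k\geq p$, we have
\[
k+4\leq g(k,q)\leq k+\cc\sqrt{pk}.
\]
In particular, $g(k,q)/k\to 1$ as $k\to\infty$.
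\end{itemize}
\end{theorem}

The proof runs as follows. In \S2.1, we attach a cycle of $D(k,q)$ to each alternating product of elementary matrices over $\FF_q[u]$ which is congruent to the identity modulo a large power of $u$. In \S2.2, we express the condition in part (i) by Hankel determinants. The classical folding construction produces solutions only for $e=2^s-1$. In \S3.1, we show that a fold may be shortened, provided that the fraction being folded remains a solution after one of its coefficients is changed. Over a small field such changes cannot be allowed to accumulate, so in \S3.2 we arrange that each coefficient is changed at most once. The lengths obtained are given by sums of numbers $2^a12^{\ell}$ in which no value of $a$ or $\ell$ is repeated, and in \S3.3 we prove that they have bounded gaps. This gives part (i). Finally, in \S4, we turn each such continued fraction into a matrix whose trace differs from $2$ by a monomial. A suitable $p^s$-th power of this matrix gives part (ii).

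\begin{remark}\label{R:intr}
Theorem \ref{T:main}(ii) does not prove the exact formula conjectured in \cite{FLSUW95}, and the constant $\cc$ that we obtain is very large. The hypothesis $q\geq 3$ is necessary, because $g(k,2)$ is the smallest power of $2$ that is at least $k+4$ \cite{CCT14}.

If the partial quotients in part (i) are allowed to be arbitrary polynomials of degree one, then folding gives every power of $u$ as a denominator; see Niederreiter \cite{Nie87}. The graphs $D(k,q)$ require partial quotients without constant term, and this restriction is the source of the difficulty. In matrix language, part (i) concerns irreducible nilpotent tridiagonal matrices with zero diagonal. For folding constructions of nilpotent tridiagonal matrices with entries in $\{-1,0,1\}$, we refer to the recent work of Blattner \cite{Bla26a,Bla26b}.
\end{remark}

\section{Preliminaries}
This section collects what we need on walks in $D(k,q)$ and on continued fractions. The material is essentially known, but we include proofs in our notation.

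\subsection{Words and cycles} For $a,b\in \FF_q$, set
\[
U(a):=\begin{pmatrix}1&au\\0&1\end{pmatrix},\ \ \ V(b):=\begin{pmatrix}1&0\\bu&1\end{pmatrix}\in \SL_2(\FF_q[u]).
\]

\begin{definition} Let $n\geq 1$. \textit{A word of length $2n$} is a product
\[
U(a_1)V(b_1)\cdots U(a_n)V(b_n),\ \ \ a_1,b_1,\dots,a_n,b_n\in \FF_q^{\times}.
\]
\end{definition}

The next lemma is a matrix version of the formulas of Cheng, Chen and Tang \cite{CCT14} for the vertices of a walk.

\begin{lemma}[{cf. \cite[Lem. 1]{XCT22}}]\label{L:cycle} Suppose that a word of length $2n$ is congruent to $\Id_2$ modulo $u^N$. Then $g(k,q)\leq 2n$ for all $2\leq k\leq 2N-4$.
\end{lemma}
\begin{proof} Any product $\gamma$ of matrices $U(a)$ and $V(b)$ has the form
\[
\gamma=\begin{pmatrix}\sum_{i\geq 0}A_iu^{2i}&\sum_{i\geq 0}B_iu^{2i+1}\\[3pt] \sum_{i\geq 0}C_iu^{2i+1}&\sum_{i\geq 0}D_iu^{2i}\end{pmatrix},\ \ \ A_0=D_0=1.
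\]
We define a point $\xx(\gamma)$ and a line $\yy(\gamma)$ by keeping the first $k$ of the following coordinates. Put $x_1:=B_0$, $y_1:=C_0$ and, for $i\geq 1$,
\begin{align*}
x_{4i-2}&:=D_i, & y_{4i-2}&:=B_0C_{i-1}-D_i,\\
x_{4i-1}&:=B_i, & y_{4i-1}&:=B_0A_i-B_i,\\
x_{4i}&:=C_0D_i-C_i, & y_{4i}&:=C_i,\\
x_{4i+1}&:=C_0B_i-A_{i+1}, & y_{4i+1}&:=A_{i+1}.
\end{align*}
The coefficient of $u^2$ in $\det(\gamma)=1$ gives $y_2=B_0C_0-D_1=A_1$. This yields \eqref{E:adj} for $j=3$, and for the other $j$ it is immediate from the definitions. Thus $\xx(\gamma)$ is adjacent to $\yy(\gamma)$.

Replacing $\gamma$ by $\gamma U(a)$ fixes each $A_i$ and $C_i$, adds $aA_i$ to $B_i$, and adds $aC_{i-1}$ to $D_i$ for $i\geq 1$. Hence it fixes $\yy(\gamma)$ and adds $a$ to the first coordinate of $\xx(\gamma)$. Replacing $\gamma$ by $\gamma V(b)$ fixes each $B_i$ and $D_i$, adds $bB_i$ to $A_{i+1}$, and adds $bD_i$ to $C_i$. Hence it fixes $\xx(\gamma)$ and adds $b$ to the first coordinate of $\yy(\gamma)$.

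Now let $\gamma_i$ be the product of the first $i$ factors of the given word, with $\gamma_0=\Id_2$. By the previous paragraph,
\[
\xx(\gamma_0),\ \yy(\gamma_1),\ \xx(\gamma_2),\ \dots,\ \yy(\gamma_{2n-1}),\ \xx(\gamma_{2n})
\]
is a walk of length $2n$ in which any two vertices that are two steps apart have different first coordinates. The $j$-th coordinate of $\xx(\gamma)$ involves only the coefficients of $u^i$ with $i\leq \lfloor (j+3)/2\rfloor$, and $\lfloor (k+3)/2\rfloor\leq N-1$. Therefore $\xx(\gamma_{2n})=\xx(\gamma_0)$. A closed walk without backtracking contains a cycle, which proves the lemma.
\end{proof}

\subsection{Continued fractions and Hankel determinants} Let $F$ be any field. To a polynomial $f=\sum_{m\geq 1}c_mz^m\in zF[z]$ we attach
\[
S_f:=uf(u^{-2})=\sum_{i\geq 0}s_iu^{-i-1},
\]
so that $s_{2m-2}=c_m$ and $s_i=0$ for odd $i$. For $j\geq 1$, \textit{the $j$-th Hankel determinant of $f$} is
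\[
H_j(f):=\det(s_{\alpha+\beta})_{0\leq \alpha,\beta<j}.
\]
Note that $H_j(f)$ depends only on $c_1,\dots,c_j$. It vanishes if and only if there is a non-zero $R\in F[u]$ of degree less than $j$ such that the coefficients of $u^{-1},\dots,u^{-j}$ in $RS_f$ are all zero.

Suppose that $f$ has degree $n\geq 1$. Put $e:=2n-1$ and $P_f:=u^{2n}f(u^{-2})\in F[u]$. Then $P_f(0)\neq 0$ and $S_f=P_f/u^e$. Thus, for $1\leq j\leq e$, we have $H_j(f)=0$ if and only if there exist $R,T\in F[u]$ with
\begin{equation}\label{E:pade}
R\neq 0,\ \ \ \deg R<j,\ \ \ \deg T<e-j,\ \ \ RP_f\equiv T \pmod{u^e}.
\end{equation}

\begin{definition} We call a polynomial $f\in zF[z]$ of degree $n\geq 1$ \textit{perfect} if $H_j(f)\neq 0$ for all $1\leq j\leq 2n-1$.
\end{definition}

\begin{lemma}\label{L:cf} Let $f$ be perfect of degree $n$ and let $e=2n-1$. Then there exist $a_1,\dots,a_e\in F^{\times}$ such that
\[
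[0;a_1u,\dots,a_eu]=P_f/u^e.
\]
\end{lemma}
\begin{proof} Let $S_f=[0;b_1,\dots,b_r]$ be the continued fraction expansion in $F(\!(u^{-1})\!)$, and let $Q_i$ be the denominator of its $i$-th convergent. Put $d_i:=\deg Q_i$, so that $d_0=0$ and $d_r=e$. For $i<r$, the fractional part of $Q_iS_f$ has degree $-d_{i+1}$. If $d_{i+1}\geq d_i+2$, then taking $R=Q_i$ shows that $H_{d_i+1}(f)=0$, a contradiction. Hence $r=e$ and each $b_i$ has degree one.

The set $uF(\!(u^{-2})\!)$ contains $S_f$, and it is stable under inverting non-zero elements and under removing polynomial parts. Therefore each $b_i$ involves only odd powers of $u$, and so $b_i=a_iu$ with $a_i\in F^{\times}$.
\end{proof}

Our last preliminary lemma is a form of the classical fact that inverting the numerator modulo the denominator reverses a continued fraction.

\begin{lemma}\label{L:dual} Let $f,f^{*}\in zF[z]$ both have degree $n$, and suppose that $P_fP_{f^{*}}$ is congruent to a non-zero constant modulo $u^{2n-1}$. If $H_j(f)\neq 0$ and $H_j(f^{*})\neq 0$ for all $1\leq j\leq n-1$, then $f$ is perfect.
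\end{lemma}
\begin{proof} Let $e=2n-1$ and write $P_fP_{f^{*}}\equiv \kappa \pmod{u^e}$ with $\kappa\in F^{\times}$. Suppose that $H_j(f)=0$ for some $n\leq j\leq e$, and choose $R$ and $T$ as in \eqref{E:pade}. Since $P_f$ is invertible modulo $u^e$ and $\deg R<e$, we have $T\neq 0$. Hence $1\leq e-j\leq n-1$. Moreover $TP_{f^{*}}\equiv \kappa R\pmod{u^e}$. By the criterion \eqref{E:pade} for $f^{*}$, this gives $H_{e-j}(f^{*})=0$, contrary to the hypothesis.
\end{proof}

\section{Perfect polynomials}
In this section, we show that the degrees of perfect polynomials have bounded gaps. Throughout, $F$ is a field with at least three elements, and we fix $\varepsilon\in F\setminus\{0,1\}$.

\subsection{Folding with an overlap} The first part of the next proposition is a case of the folding lemma of Mend\`es France \cite{MF73} (see also \cite{vdPS92}). The second part allows the degree to be less than doubled.

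\begin{proposition}\label{P:fold} Let $h=bz^m+h_1$ be a perfect polynomial of degree $m$, where $\deg h_1<m$, and let $c\in F^{\times}$.
\begin{itemize}
\item[(i)] The polynomial $h+cz^{2m}$ is perfect.
\item[(ii)] Suppose that $h_1$ has degree $m'$, and let $r$ be an integer with $1\leq r\leq m'$ and $r+m'\leq m$. If $h-b^2c^{-1}z^r$ is also perfect, then $h+cz^{2m-r}$ is perfect.
\end{itemize}
\end{proposition}
\begin{proof} In case (i), put $n:=2m$ and $h^{*}:=h$. In case (ii), put $n:=2m-r$ and $h^{*}:=h-b^2c^{-1}z^r$. In both cases $n>m$, and we set
\[
f:=h+cz^n,\ \ \ f^{*}:=h^{*}-cz^n,\ \ \ G:=u^{2n}h(u^{-2}),
\]
so that $P_f=c+G$. We claim that
\begin{equation}\label{E:claim}
P_{f^{*}}\equiv -c+G-c^{-1}G^2 \ \ \text{ and } \ \ G^3\equiv 0 \pmod{u^{2n}}.
\end{equation}
In case (i), $G$ is divisible by $u^{n}$, so $G^2\equiv 0\pmod{u^{2n}}$ and the claim is clear. In case (ii), we have $G=bu^{2(n-m)}+G_1$ with $G_1$ divisible by $u^{2(n-m')}$. The hypotheses on $r$ give
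\[
(n-m)+(n-m')\geq n,\ \ \ 2(n-m)=n-r,\ \ \ n-m=m-r\geq r.
\]
The first two relations show that $G^2\equiv b^2u^{2(n-r)}\pmod{u^{2n}}$, and the third then shows that $G^3\equiv 0\pmod{u^{2n}}$. Since $P_{f^{*}}=-c+G-b^2c^{-1}u^{2(n-r)}$, we obtain \eqref{E:claim}.

It follows that
\[
P_fP_{f^{*}}\equiv (c+G)(-c+G-c^{-1}G^2)=-c^2-c^{-1}G^3\equiv -c^2 \pmod{u^{2n}}.
\]
For $j\leq n-1$, we have $H_j(f)=H_j(h)$ and $H_j(f^{*})=H_j(h^{*})$. These are non-zero, because $n-1\leq 2m-1$ and both $h$ and $h^{*}$ are perfect of degree $m$. By Lemma \ref{L:dual}, $f$ is perfect.
\end{proof}

\begin{example} Every polynomial $cz$ with $c\neq 0$ is perfect. By Proposition \ref{P:fold}(i), so are $z+\varepsilon z^2+z^4$ and $z+(\varepsilon-1)z^2+z^4$. Part (ii) with $r=2$ now shows that $z+\varepsilon z^2+z^4+z^6$ is perfect.
\end{example}

\subsection{Admissible chains} Each use of Proposition \ref{P:fold}(ii) changes one coefficient, by an amount that depends on two other coefficients. The next definition ensures that these changes do not interact.

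\begin{definition}\label{D:chain} We call a sequence of integers $1=m_0<m_1<\dots<m_s$ \textit{an admissible chain} if there exist a set $J\subseteq\{2,\dots,s\}$ and an injective map $\lambda:J\to\{0,\dots,s\}$ satisfying the following conditions.
\begin{itemize}
\item[(i)] If $1\leq i\leq s$ and $i\notin J$, then $m_i=2m_{i-1}$.
\item[(ii)] If $i\in J$, then $\lambda(i)\leq i-2$ and
\[
m_i=2m_{i-1}-m_{\lambda(i)},\ \ \ m_{\lambda(i)}+m_{i-2}\leq m_{i-1}.
\]
\item[(iii)] If $i\in J$, then neither $i$ nor $i-1$ belongs to $\lambda(J)$.
\end{itemize}
\end{definition}

\begin{proposition}\label{P:chain} The last term of an admissible chain is the degree of a perfect polynomial over $F$.
\end{proposition}
\begin{proof} For $0\leq \nu\leq s$, let $\mathcal{C}_{\nu}$ be the set of tuples $(c_0,\dots,c_s)$ such that
\begin{align*}
c_j&=1 &&\text{ if } j\notin\lambda(J),\\
c_{\lambda(i)}&=\varepsilon &&\text{ if } i\in J \text{ and } i\leq \nu,\\
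c_{\lambda(i)}&\in\{\varepsilon,\varepsilon-1\} &&\text{ if } i\in J \text{ and } i>\nu.
\end{align*}
These sets are non-empty and decrease with $\nu$, and all entries of their tuples are non-zero. We prove by induction on $\nu$ that $\sum_{j\leq \nu}c_jz^{m_j}$ is perfect for every tuple in $\mathcal{C}_{\nu}$. The case $\nu=0$ is clear.

Let $\nu\geq 1$, take a tuple in $\mathcal{C}_{\nu}$, and put $h:=\sum_{j<\nu}c_jz^{m_j}$. By the induction hypothesis, $h$ is perfect. If $\nu\notin J$, we conclude by Proposition \ref{P:fold}(i). If $\nu\in J$, then $c_{\nu}=c_{\nu-1}=1$ by Definition \ref{D:chain}(iii), and $c_{\lambda(\nu)}=\varepsilon$. Since $\lambda$ is injective, replacing $c_{\lambda(\nu)}$ by $\varepsilon-1$ gives a tuple in $\mathcal{C}_{\nu-1}$. Hence $h-z^{m_{\lambda(\nu)}}$ is also perfect. We now apply Proposition \ref{P:fold}(ii) with $m=m_{\nu-1}$, $m'=m_{\nu-2}$, $r=m_{\lambda(\nu)}$ and $b=c=1$. This completes the induction, and the case $\nu=s$ is the proposition.
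\end{proof}

We call a finite set $\cS\subset\ZZ_{\geq 0}^2$ \textit{scattered} if no two of its elements have the same first coordinate or the same second coordinate. For such a set, we write
\[
\sigma(\cS):=\sum_{(a,\ell)\in\cS}2^a12^{\ell}.
\]

\begin{lemma}\label{L:chain} Let $A,B\geq 1$ and let $\cS\subseteq\{0,\dots,A-1\}\times\{0,\dots,B-1\}$ be scattered. Then $2^A12^B-\sigma(\cS)$ is the last term of an admissible chain.
\end{lemma}
\begin{proof} Let $s:=4B+A$. The chain begins $1,2,4,6,12,24,48,72,144,\dots$. More precisely, for $0\leq \ell<B$, we set
\[
(m_{4\ell},m_{4\ell+1},m_{4\ell+2},m_{4\ell+3}):=12^{\ell}\cdot(1,2,4,6),
\]
and we put $4\ell+3$ in $J$ with $\lambda(4\ell+3):=4\ell+1$. We also set $m_{4B}:=12^B$. Conditions (i) and (ii) of Definition \ref{D:chain} clearly hold for $i\leq 4B$.

For $4B<i\leq s$, there is at most one $\ell$ with $(s-i,\ell)\in\cS$. If there is one, we put $i$ in $J$ and set $\lambda(i):=4\ell$ and $m_i:=2m_{i-1}-12^{\ell}$. Otherwise we set $m_i:=2m_{i-1}$. Then $m_s=2^A12^B-\sigma(\cS)$.

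We have $m_{4B}-m_{4B-1}=6\cdot 12^{B-1}$ and, inductively,
\[
m_i-m_{i-1}\geq m_{i-1}-12^{B-1}\geq 11\cdot 12^{B-1}\ \ \text{ for } i>4B.
\]
Hence the sequence is increasing and condition (ii) holds for $i>4B$. The map $\lambda$ is injective because $\cS$ is scattered. Finally, $\lambda(J)$ consists of indices less than $4B$ which are congruent to $0$ or $1$ modulo $4$. No such index equals $i$ or $i-1$ with $i\in J$, so condition (iii) holds as well.
\end{proof}

\subsection{Sums over scattered sets} We now approximate real numbers by the sums $\sigma(\cS)$. Greedy expansions in two bases go back to Dimitrov, Jullien and Miller \cite{DJM98}. In our setting each term rules out some later choices, and we get around this by choosing two terms at a time.

\begin{lemma}\label{L:greedy} There is an integer $L\geq 5$ with the following property. For every integer $B\geq 5L$ and every real number $0\leq X\leq 24^{B-5L}$, there is a scattered set $\cS\subseteq\{0,\dots,B-1\}^2$ such that
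\[
0\leq X-\sigma(\cS)<24^L.
\]
\end{lemma}
\begin{proof} Put $K:=121$ and $E:=24^K$, and divide $(1/3,2/3]$ into the intervals
\[
I_i:=\left(\frac13+\frac{i-1}{3E},\ \frac13+\frac{i}{3E}\right],\ \ \ 1\leq i\leq E.
\]
The map $\log_2$ induces a bijection from $(1/3,2/3]$ onto $\RR/\ZZ$. It sends each $I_i$ to an arc of length at least $-\log_2(1-1/(2E))>0.7/E$. Since $\log_2 12$ is irrational, its multiples are equidistributed modulo $1$, uniformly over all arcs. We may therefore fix $L\geq 5$ such that every arc of length at least $0.7/E$ contains at least $L/(2E)$ of any $L$ consecutive multiples of $\log_2 12$.

We build $\cS$ in steps, starting from the empty set. Let $\rho:=X-\sigma(\cS)\geq 0$ be the current remainder. If $\rho<24^L$, we stop. Otherwise, we call $j:=\lfloor\log_{24}\rho\rfloor$ \textit{the level} of the step, and note that $L\leq j\leq B-5L$. We show by induction that we can add two pairs to $\cS$ so that
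\begin{itemize}
\item[(a)] $\cS$ remains scattered,
\item[(b)] all coordinates of the two new pairs lie in $[j-L,j+5L)$,
\item[(c)] the new remainder lies in $[0,\rho/E)$.
\end{itemize}
By (c), the level drops by at least $K$ from one step to the next. Thus the process stops, and the lemma follows from (a) and (b).

For each of the $L$ integers $\ell$ with $j-L\leq \ell<j$, let $a(\ell)$ be the unique integer such that
\[
v(\ell):=2^{a(\ell)}12^{\ell}/\rho\in(1/3,2/3].
\]
We call the pairs $(a(\ell),\ell)$ \textit{the candidates}. Distinct values of $\ell$ give distinct values of $a(\ell)$. Moreover,
\[
2^j<\frac{24^j}{3\cdot 12^{j-1}}<2^{a(\ell)}<\frac{24^{j+1}}{12^{j-L}}<2^{j+4L+5}\leq 2^{j+5L},
\]
so every candidate satisfies (b). Since $\log_2v(\ell)\equiv \ell\log_2 12-\log_2\rho \pmod 1$, each interval $I_i$ contains $v(\ell)$ for at least $L/(2E)$ candidates.

We say that a candidate is \textit{blocked} if it has the same first coordinate or the same second coordinate as a pair already in $\cS$. By (b), a pair chosen at an earlier level $j'$ can block a candidate only if $j'<j+6L$. There are at most $6L/K$ such earlier steps. Each of them contributed two pairs, and each pair blocks at most two candidates. Hence the number of blocked candidates is at most $24L/K<L/5$.

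Now consider the $E/2-1$ disjoint pairs of intervals $\{I_i,I_{E-i}\}$ with $1\leq i<E/2$. If each of these pairs contained an interval all of whose candidates were blocked, there would be at least
\[
\left(\frac{E}{2}-1\right)\frac{L}{2E}\geq\frac{L}{5}
\]
blocked candidates, which is impossible. So, for some $i<E/2$, there are unblocked candidates with $v(\ell)\in I_i$ and $v(\ell')\in I_{E-i}$. We add both to $\cS$. Since $\ell\neq\ell'$, and hence $a(\ell)\neq a(\ell')$, condition (a) holds. Since
\[
1-\frac{2}{3E}<v(\ell)+v(\ell')\leq 1,
\]
condition (c) holds too.
\end{proof}

We can now prove the first part of Theorem \ref{T:main}.

\begin{theorem}\label{T:gaps} There is an absolute constant $\cc_1$ such that, for every real $Y>0$, there is a perfect polynomial over $F$ whose degree lies in $[Y,Y+\cc_1]$. Consequently, for every $N\geq 1$, there exist an odd $e\in[N,N+2\cc_1]$ and $a_1,\dots,a_e\in F^{\times}$ such that $[0;a_1u,\dots,a_eu]$ has denominator $u^e$.
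\end{theorem}
\begin{proof} Let $L$ be as in Lemma \ref{L:greedy} and put $\delta:=24^{-5L}$. Since $\log_{24}2$ is irrational, there is an integer $d_0$ such that, for every $Y>0$, we can find integers $d$ and $B$ with $0\leq d\leq d_0$ and
\[
Y\leq 2^d24^B\leq(1+\delta)Y.
\]
Put $Y_0:=2^{d_0}24^{5L}$, and suppose first that $Y\geq Y_0$. Then $B\geq 5L$, and $X:=24^B-2^{-d}Y$ satisfies $0\leq X\leq 24^{B-5L}$. Let $\cS$ be the set given by Lemma \ref{L:greedy}. We apply Lemma \ref{L:chain} with $A=B+d$ to the scattered set $\{(a+d,\ell)\ |\ (a,\ell)\in\cS\}$. It shows that
\[
n:=2^d(24^B-\sigma(\cS))=Y+2^d(X-\sigma(\cS))
\]
is the last term of an admissible chain. We have $Y\leq n\leq Y+Y_0$, and by Proposition \ref{P:chain}, $n$ is the degree of a perfect polynomial. If $Y<Y_0$, we use the polynomial obtained for $Y_0$. Thus the first assertion holds with $\cc_1:=2Y_0$. The second follows from Lemma \ref{L:cf} on taking $Y=(N+1)/2$.
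\end{proof}

\section{Short cycles in the Lazebnik--Ustimenko graphs}
We now take $F=\FF_q$ with $q\geq 3$. We first turn perfect polynomials into words.

\begin{lemma}\label{L:trace} Suppose that there is a perfect polynomial of degree $n$ over $\FF_q$. Then there exist a word $\gamma$ of length $4n$ and $\kappa\in\FF_q^{\times}$ such that
\[
\Tr(\gamma)=2-\kappa^2u^{4n}.
\]
\end{lemma}
\begin{proof} Let $e=2n-1$ and let $a_1,\dots,a_e$ be as in Lemma \ref{L:cf}. The denominators of the convergents satisfy $Q_{-1}=0$, $Q_0=1$ and $Q_i=a_iuQ_{i-1}+Q_{i-2}$, and we have $Q_e=\kappa u^e$ for some $\kappa\in\FF_q^{\times}$. Consider
\[
W:=V(a_1)U(a_2)V(a_3)\cdots U(a_{e-1})V(a_e).
\]
By induction, the bottom row of the product of the first $i$ factors is $(Q_i,Q_{i-1})$ for odd $i$ and $(Q_{i-1},Q_i)$ for even $i$. In particular, the $(2,1)$-entry of $W$ is $\kappa u^e$.

Since $W^{-1}=V(-a_e)U(-a_{e-1})\cdots V(-a_1)$, the product
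\[
\gamma:=U(1)\,W\,U(1)\,W^{-1}
\]
is a word of length $2e+2=4n$. Write $U(1)=\Id_2+uZ$ with $Z=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. As $\det(W)=1$, the $(2,1)$-entry of $WZW^{-1}$ is $-(\kappa u^e)^2$. Therefore
\[
\Tr(\gamma)=2+u^2\Tr(ZWZW^{-1})=2-\kappa^2u^{2e+2},
\]
as required.
\end{proof}

The idea of repeating a walk a $p$-power number of times appears in the work of Cheng, Chen and Tang \cite{CCT14,CCT16}. We apply it to the word $\gamma$, which need not be close to the identity itself.

\begin{proposition}\label{P:power} Suppose that there is a perfect polynomial of degree $n$ over $\FF_q$, and let $s\geq 1$. Then
\[
g(k,q)\leq 4np^s\ \ \text{ for all } \ 2\leq k\leq 4n(p^s-1)-2.
\]
\end{proposition}
\begin{proof} Let $\gamma$ be as in Lemma \ref{L:trace}. By the Cayley--Hamilton theorem,
\begin{equation}\label{E:CH}
(\gamma-\Id_2)^2=(\Tr(\gamma)-2)\gamma=-\kappa^2u^{4n}\gamma.
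\end{equation}
Since the characteristic is $p$, we also have $\gamma^{p^s}-\Id_2=(\gamma-\Id_2)^{p^s}$. If $p$ is odd, then \eqref{E:CH} gives
\[
\gamma^{p^s}-\Id_2=(-\kappa^2u^{4n}\gamma)^{(p^s-1)/2}(\gamma-\Id_2),
\]
and $\gamma-\Id_2$ is divisible by $u$. If $p=2$, then \eqref{E:CH} shows that $\gamma^{p^s}-\Id_2$ is divisible by $u^{2np^s}$. In both cases,
\[
\gamma^{p^s}\equiv\Id_2 \pmod{u^{2n(p^s-1)+1}}.
\]
As $\gamma^{p^s}$ is a word of length $4np^s$, the proposition follows from Lemma \ref{L:cycle}.
\end{proof}

It remains to choose $n$ and $s$. Together with Theorem \ref{T:gaps}, the next result proves Theorem \ref{T:main} with $\cc=4\cc_1+5$.

\begin{theorem}\label{T:girth} For every $q\geq 3$ and every $k\geq p$, we have
\[
k+4\leq g(k,q)\leq k+(4\cc_1+5)\sqrt{pk}.
\]
\end{theorem}
\begin{proof} The lower bound is \eqref{E:lower}. Let $p^s$ be the largest power of $p$ not exceeding $\sqrt{pk}$. Then $s\geq 1$ and $p^s>\sqrt{k/p}$. By Theorem \ref{T:gaps}, there is a perfect polynomial over $\FF_q$ whose degree $n$ satisfies
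\[
\frac{k+2}{4(p^s-1)}\leq n\leq\frac{k+2}{4(p^s-1)}+\cc_1.
\]
Proposition \ref{P:power} now gives
\[
g(k,q)\leq 4np^s\leq k+2+\frac{k+2}{p^s-1}+4\cc_1p^s.
\]
We have $2\leq\sqrt{pk}$ and $(k+2)/(p^s-1)\leq 4k/p^s<4\sqrt{pk}$, and the upper bound follows.
\end{proof}

For odd $q$ and $k\geq 6$, Lazebnik, Ustimenko and Woldar \cite{LUW96} showed that the connected components of $D(k,q)$ are isomorphic and that each has $2q^{k-\lfloor(k+2)/4\rfloor+1}$ vertices. Theorem \ref{T:girth} therefore determines their girth asymptotically in terms of their order.

\begin{corollary} Fix an odd prime power $q$, and let $v$ be the number of vertices of a connected component of $D(k,q)$. Then, as $k\to\infty$, this component has girth
\[
\frac43\log_q v+O\bigl(\sqrt{\log v}\bigr).
\]
\end{corollary}

\end{document}
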